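# Exact steady heat conduction in an ultrarelativistic hard-sphere gas: from Fourier's law to the causal bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that first-order (Chapman-Enskog) theory describes steady heat conduction in a relativistic hard-sphere gas. Taken at face value, however, that theory would allow the heat flux to exceed the energy density times the speed of light. We study the problem at finite temperature gradient, using the full nonlinear Boltzmann equation in the ultrarelativistic limit. We prove that there are exact steady solutions in which the distribution keeps its shape from point to point, so that the temperature profile is exactly linear. They exist if and only if the Knudsen number $\epsilon$ is less than $1/2$. For small $\epsilon$ the solution is unique and obeys Fourier's law with the Chapman-Enskog conductivity, up to a relative error $O(\epsilon^2)$, and the gradient expansion is asymptotic to all orders. As $\epsilon\to1/2$ the heat flux tends to the causal bound, and every smaller flux is attained. Energy moments of order $k\ge1$ are finite precisely when $k<1/\epsilon-1$.

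## I. Introduction

Heat conduction in relativistic gases matters for astrophysical plasmas, the early universe and heavy ion collisions. It is usually described by a linear relation between flux and gradient. Such a relation cannot hold without limit, because the heat flux of a gas never exceeds $c$ times its energy density. One would like to know how accurate the linear law is and what replaces it when the gradient is steep.

Ghodrat and Montakhab [1] simulated relativistic hard spheres between two heat baths. They observed a linear temperature profile and a conductivity consistent with the Chapman-Enskog (CE) approximation (see also [2]), and they left nonlinear terms unexamined. For massless particles with total cross section $\sigma$, the lowest polynomial approximation to the CE conductivity is $2/\sigma$. Higher approximations give about $2.55/\sigma$ [3,4], in agreement with cascade simulations [5]. All of these results concern linear response.

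On the rigorous side, the relativistic Boltzmann equation has an incompressible Navier-Stokes limit near equilibrium [6], and steady solutions with inflow data have been constructed in a slab [7]. Diffusion has also been shown to be compatible with a causal kinetic model [8]. These works do not give the relation between flux and gradient at finite Knudsen number. The exact nonlinear solutions of [9] are spatially homogeneous.

For nonrelativistic gases, Fourier's law has been derived at small Knudsen number [10]. At finite gradient it has been obtained from the moment equations of Maxwell molecules and of the BGK model [11]. The closest precedents for our approach are the scaling solutions with constant Knudsen number proposed for plasma electrons [12] and granular gases [13]. Algebraic tails were found there by asymptotic analysis, without an existence proof. We borrow the scaling idea and the name *Fourier state* from these works. For shear flow of Maxwell molecules, scaling solutions have been constructed at small shear rate [14].

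Here we treat the ultrarelativistic hard-sphere gas without linearizing, truncating or modelling the collision term, and we determine the whole range of gradients for which Fourier states exist. Section II collects the kinetic theory we need. Section III defines the states and gives the theorem, which is proved in Section IV. Section V contains concluding remarks.

## II. Relativistic kinetic theory

We set $c=k_B=1$. A massless particle has four-momentum $p=(r,\mathbf p)$, with energy $r=|\mathbf p|$, velocity $\mathbf v=\mathbf p/r$ and $\mu=v_x$. Four-vector products have signature $(+,-,-,-)$. For a constant isotropic cross section, the steady planar Boltzmann equation is [15]

$$
\mu\,\partial_xf=\sigma\Big[Q^+(f,f)-f\int(1-\mathbf v\cdot\mathbf v_1)f(x,\mathbf p_1)\,d^3p_1\Big].\tag{1}
$$

The gain term is defined, for densities or for measures on $\mathbb R^3\setminus\{0\}$, by

$$
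\int\psi\,Q^+(F,G)=\iint(1-\mathbf v\cdot\mathbf v_1)\,\langle\psi(\mathbf p')\rangle\,F(d\mathbf p)\,G(d\mathbf p_1).\tag{2}
$$

The brackets average over the direction $\omega$ of an outgoing momentum $p'$ in the center-of-momentum frame. Put $W=p+p_1=(E,\mathbf W)$, so that $W^2=2rr_1(1-\mathbf v\cdot\mathbf v_1)$. We use three kinematic facts.

**(K1)** For any four-vector $\xi$, the variable $\xi\cdot p'$ is uniform on an interval with center $\xi\cdot W/2$ and length $[(\xi\cdot W)^2-\xi^2W^2]^{1/2}$. This is immediate in the center-of-momentum frame. In particular, $r'$ is uniform on a centered subinterval of $[0,E]$. Hence, for convex $\varphi$,

$$
\langle\varphi(r')\rangle\le\bar\varphi(E):=\int_0^1\varphi(tE)\,dt.\tag{3}
$$

For example, $\langle\ln(E/r')\rangle\le1$.

**(K2)** If $\mathbf v\ne\mathbf v_1$, the outgoing direction $\mathbf v'$ has density $W^2/[4\pi(E-\mathbf W\cdot\mathbf v')^2]$ on the sphere, and

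$$
r'=\frac{W^2}{2(E-\mathbf W\cdot\mathbf v')}.\tag{4}
$$

**(K3)** The average is $\pi^{-1}\int(d^3p'/r')\,\delta((W-p')^2)$. Relabelling the momenta gives a representation of Carleman type [16]. With $\Delta=p-q$,

$$
\begin{aligned}
Q^+(F,G)(\mathbf p)&=\frac1{\pi r}\int F(d\mathbf q)\int(1-\mathbf v'\cdot\mathbf v_q)\,G(\mathbf p')\,\delta(\Delta^2-2\Delta\cdot p')\,d^3p'\\
&=\int\frac{F(d\mathbf q)}{r|\mathbf p-\mathbf q|}\int_{r_{\min}}^\infty\big[(1-\mathbf v'\cdot\mathbf v_q)\,G(\mathbf p')\big]_{\rm av}\,r'\,dr'.
\end{aligned}\tag{5}
$$

Here $r_{\min}=(|\mathbf p-\mathbf q|+r-|\mathbf q|)/2$ lies between $r-|\mathbf q|$ and $r$. The average is over the circle of directions $\mathbf v'$ selected by the delta function.

We write $m_k=\int r^kF$ and $M=e^{-r}/8\pi$ for the Jüttner distribution. Weak convergence of measures is tested against bounded continuous functions on $\mathbb R^3\setminus\{0\}$.

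## III. Definition of the model

We seek solutions of (1) whose shape is the same at every point:

$$
f(x,\mathbf p)=\frac{n(x)}{T(x)^3}\,F\Big(\frac{\mathbf p}{T(x)}\Big),\tag{6}
$$

$$
F\ge0,\qquad\int F=1,\qquad\int\mathbf vF=0,\qquad\int rF=3.\tag{7}
$$

There is no particle flux, the energy density is $\mathcal E=3nT$, and the mean free path is $\ell=1/n\sigma$. Momentum conservation makes $P=nT$ constant. Equation (1) then becomes

$$
F-\epsilon DF=Q^+(F,F),\qquad D=\mu(4+r\partial_r),\qquad\epsilon=\frac{\ell\,T'}{T}=\frac{T'}{\sigma P}.\tag{8}
$$

Since $DF\not\equiv0$, the Knudsen number $\epsilon$ cannot depend on $x$. We may therefore take $T=\sigma P\epsilon x$ on $x>0$, with $\epsilon>0$.

A **Fourier state** is a function $F$ that satisfies (7) and solves (8) in the sense of distributions. Each one gives an exact solution of (1), in which the temperature takes all positive values.

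In terms of $s=\ln r$ and $u=r^4F$, Eq. (8) reads

$$
u-\epsilon\mu\,\partial_su=r^4Q^+(F,F).\tag{9}
$$

Finite energy makes $u$ and the right side integrable in $s$ for almost every $\mathbf v$. Equation (9) has only one integrable solution for a given right side. So (8) is equivalent to

$$
F=R_\epsilon Q^+(F,F),\qquad\int\psi\,R_\epsilon H:=\int H(d\mathbf p)\int_0^\infty e^{-(1-\epsilon\mu)\tau}\,\psi(e^{-\epsilon\mu\tau}\mathbf p)\,d\tau.\tag{10}
$$

For bounded $\chi$ and $\epsilon|k-1|<1$,

$$
\int r^k\chi(\mathbf v)\,R_\epsilon H=\int\frac{r^k\chi(\mathbf v)}{1+\epsilon\mu(k-1)}\,H.\tag{11}
$$

Also, for Lipschitz $\varphi(r)$ with $\varphi(0)=0$, integration by parts in (9) gives

$$
\int\big[\varphi+\epsilon\mu(r\varphi'-\varphi)\big]F=\int\varphi\,Q^+(F,F).\tag{12}
$$

The heat flux and the nonlinear conductivity are

$$
J_q=P\int r\mu F,\qquad\lambda=-\frac{J_q}{T'}=-\frac1{\sigma\epsilon}\int r\mu F.\tag{13}
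$$

**Theorem.**

*(i) A Fourier state with Knudsen number $\epsilon>0$ exists if and only if $\epsilon<1/2$.*

*(ii) For every Fourier state and every $k\ge1$, the moment $m_k$ is finite if and only if $k<1/\epsilon-1$.*

*(iii) As $\epsilon\uparrow1/2$, one has $-J_q/\mathcal E\to1$ and $\sigma\lambda\to6$, uniformly over all Fourier states.*

*(iv) For sufficiently small $\epsilon$ the Fourier state is unique. There are constants $\lambda_j$ such that, for every $N\ge1$,*

$$
\lambda=\lambda_{\rm CE}+\sum_{j=1}^{N-1}\lambda_j\epsilon^{2j}+O(\epsilon^{2N}),\tag{14}
$$

*where $\lambda_{\rm CE}$ is the first-order CE conductivity, without polynomial truncation.*

*(v) For every $\theta\in(0,1)$ there is a Fourier state with $J_q=-\theta\mathcal E$.*

## IV. Results

### A. Existence below the threshold

Fix $\epsilon<1/2$ and $k\in(1,2]$ with $\epsilon(k+1)<1$. Put $I(F)=-\int\ln r\,F$. Let $\mathcal C$ be the set of measures that are symmetric about the $x$ axis and satisfy (7), $m_k\le A$ and $I\le B$.

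For large $A$ and $B$ this convex set contains $M$. It is weakly compact, because the bound on $\int(r-\ln r)F$ gives tightness and the bound on $m_k$ makes $r$ uniformly integrable.

**The map.** The map $F\mapsto R_\epsilon Q^+(F,F)$ does not preserve (7). We repair this by adjusting directions only, which leaves estimates on energies intact. For $\alpha\in(-1,1)$, let $\mathcal A_\alpha$ move $\mu$ to $(\mu+\alpha)/(1+\alpha\mu)$ at fixed energy and azimuth.

For $F\in\mathcal C$, Eqs. (2) and (7) show that $H=Q^+(F,F)$ is a probability measure with the same energy and momentum as $F$. Its directions have a density, by (K2). Hence

$$
\int\frac{\mu}{1-\epsilon\mu}\,\mathcal A_\alpha H
$$

increases strictly and continuously with $\alpha$, from a negative to a positive value. Let $\alpha$ be its unique zero, and set $\Phi_\epsilon F=R_\epsilon\mathcal A_\alpha H$. By (11) and the identity $(1-\epsilon\mu)^{-1}=1+\epsilon\mu/(1-\epsilon\mu)$, this measure satisfies (7).

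The integrands in (2) and (10) are bounded and continuous whenever $\psi$ is. The zero $\alpha$ varies continuously, by strict monotonicity. Thus $\Phi_\epsilon F$ is weakly continuous jointly in $(\epsilon,F)$.

**High energies.** For every $k\ge1$,

$$
(r+r_1)^k-r^k-r_1^k\le k2^{k-1}(r^{k-1}r_1+rr_1^{k-1}).
$$

With (3) and (7), this gives an estimate of Povzner type [17],

$$
m_k(H)\le\frac{2}{k+1}\,m_k(F)+C_k\,m_{k-1}(F).\tag{15}
$$

For $k\le2$ we have $m_{k-1}\le3$, and (11) gives $m_k(\Phi_\epsilon F)\le m_k(H)/[1-\epsilon(k-1)]$. The condition $\epsilon(k+1)<1$ is equivalent to $2/(k+1)<1-\epsilon(k-1)$. So the bound $m_k\le A$ is preserved when $A$ is large.

**Low energies.** Define

$$
z(s)=\int_{\ln r\le s}F,\qquad\mathbf j(s)=\int_{\ln r\le s}\mathbf vF.
$$

Let $\mathbb E$ denote expectation for the probability law of $(\mathbf p,\mathbf p_1,\mathbf p')$ in (2). The variable $S=\max(\ln r,\ln r_1)$ has distribution function $z^2-|\mathbf j|^2$.

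Let $\rho=(1-\epsilon\tilde\mu)^{-1}$, where $\tilde\mu$ is the adjusted direction cosine of $\mathbf p'$. Then $\mathbb E\rho=1$ and $(1+\epsilon)^{-1}\le\rho\le(1-\epsilon)^{-1}\le2$. Using (10), $\epsilon\tilde\mu\rho\le1$ and $\ln r'\ge S-\ln(E/r')$, we obtain

$$
I(\Phi_\epsilon F)=\mathbb E[-\rho\ln r'+\epsilon\tilde\mu\rho^2]\le3-\mathbb E[\rho S]=3+I(F)-\int(z-y)\,ds,\tag{16}
$$

where $y(s)=\mathbb E[\rho\,1_{S\le s}]$.

The bounds on $\rho$ give $y\le z^2/(1-\epsilon)$ and $1-y\ge(1-z^2)/(1+\epsilon)$. Using the first for $z\le1/2$ and the second for $z\ge1/2$,

$$
z-y\ge\tfrac13(1-2\epsilon)\,z(1-z).
$$

Since $\int_{r>1}rF\ge2$, Hölder's inequality gives $F\{r>1\}\ge a:=(2^k/A)^{1/(k-1)}$. Therefore $\int z(1-z)\,ds\ge a\int_{-\infty}^0z\,ds\ge aI(F)$, and

$$
I(\Phi_\epsilon F)\le\big[1-\tfrac a3(1-2\epsilon)\big]I(F)+3.
$$

So the bound $I\le B$ is preserved when $B$ is large. The same $A$ and $B$ work for all smaller $\epsilon$.

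**The fixed point.** By the Schauder-Tychonoff theorem, some $F\in\mathcal C$ satisfies $F=R_\epsilon\mathcal A_\alpha H$. Equation (11) and momentum conservation give

$$
\int r\mu\,\mathcal A_\alpha H=\int r\mu F=\int r\mu H.
$$

The left side is strictly increasing in $\alpha$, so $\alpha=0$ and $F$ solves (10).

Finally, the directions of $H$ have a density, and $R_\epsilon$ spreads each point with $\mu\neq0$ along its ray with a density. Hence $F$ is absolutely continuous, and it is a Fourier state.

### B. High-energy tail and the threshold

**Finite moments.** Let $F$ be any Fourier state, and let $k>1$ with $\epsilon(k+1)<1$. Take $\varphi=r^k$ for $r\le R$, continued by its tangent line for $r>R$. Then $r\varphi'-\varphi=(k-1)\min(r,R)^k$, and

$$
\varphi-2\bar\varphi=\frac1r\int_0^r\big(t\varphi'(t)-\varphi(t)\big)dt\ge\frac{k-1}{k+1}\min(r,R)^k.
$$

Because $\varphi''\le(r^k)''$, the difference $\bar\varphi(r+r_1)-\bar\varphi(r)-\bar\varphi(r_1)$ is at most its value for the pure power. Inserting (3) in (12) and letting $R\to\infty$ gives

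$$
(k-1)\Big(\frac1{k+1}-\epsilon\Big)m_k\le C_k\,m_{k-1}.\tag{17}
$$

By induction, $m_k$ is finite for $k<1/\epsilon-1$.

The converse follows from a pointwise bound on particles that move toward the cold side.

**Lemma 1.** *Let $F$ be a Fourier state with any $\epsilon>0$, and let $0<\mu_0<1$. There are $\vartheta,s_0>0$ such that, almost everywhere on $\{s\ge s_0,\ \mu\le-\mu_0\}$,*

$$
u(s,\mathbf v)\ge\vartheta\exp\Big[-\Big(\frac1{\epsilon|\mu|}-2\Big)_+s\Big].\tag{18}
$$

*Proof.* Put $\beta=-\epsilon\mu$, and take $s_0$ large.

*Step 1: a lower bound on the gain.* Define

$$
(\mathcal Th)(s,\mathbf v)=(1-9e^{-s/4})\int_0^\infty2e^{-2t}\min_{|\mathbf v'-\mathbf v|\le2e^{-s/4}}h(s+t,\mathbf v')\,dt.
$$

We claim that if $h$ is bounded and continuous and $u\ge h$ on $s\ge s_0$, then $r^4Q^+(F,F)\ge\mathcal Th$ there. We may assume $h\ge0$.

By symmetry, the gain is twice the contribution of $|\mathbf q|<r'$ in (5). Keep only $|\mathbf q|\le\sqrt r$ and $r'\ge r$. The fourth particle $p_1=p'+q-p$ then satisfies $r_1\le r'$ and $p\cdot p'=q\cdot p_1$. Hence $rr'(1-\mathbf v\cdot\mathbf v')\le2|\mathbf q|r'$, which gives $|\mathbf v'-\mathbf v|\le2r^{-1/4}$.

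Moreover, $|\mathbf p-\mathbf q|^{-1}\ge r^{-1}(1-r^{-1/2})$. By (7) and Markov's inequality,

$$
\int_{|\mathbf q|\le\sqrt r}\big(1-\mathbf v\cdot\mathbf v_q-2r^{-1/4}\big)_+F(d\mathbf q)\ge1-2r^{-1/4}-6r^{-1/2}.
$$

Substituting these bounds and $r'=re^t$ in (5) proves the claim.

*Step 2: a subsolution.* Choose a Lipschitz function $\chi(\mathbf v)\in[-1,1]$ that equals $1$ for $\mu\le-\mu_0$ and $-1$ for $\mu\ge-\mu_0/2$. For $0<\eta\le1$ put

$$
\kappa(\mathbf v)=\Big(\frac1{\max(\beta,\epsilon\mu_0/2)}-2\Big)_++\eta,\qquad\zeta=e^{-(s-s_0)/8},\qquad g=e^{-\kappa s}(\chi+\zeta).
$$

Where $g>0$ we have $\mu<-\mu_0/2$, and so $\beta\ge1/(2+\kappa)$. With $\Lambda(\kappa)=\kappa[\beta-1/(2+\kappa)]$, direct integration gives

$$
\int_0^\infty2e^{-2t}g(s+t,\mathbf v)\,dt-g-\beta\partial_sg=\Lambda(\kappa)\,g+\big[\Lambda(\kappa+\tfrac18)-\Lambda(\kappa)\big]e^{-\kappa s}\zeta.
$$

Where $g>0$, the first term on the right is nonnegative and the bracket is at least $[8(3+\sup\kappa)]^{-2}$.

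Both $\kappa$ and $\chi$ are Lipschitz. Replacing the integral by $\mathcal Tg$ therefore costs at most $C(1+s)e^{-s/4}e^{-\kappa s}$, with $C$ independent of $\eta$ and of large $s_0$. Since $\zeta\ge e^{-s/8}$, we can fix $s_0$, independently of $\eta$, so that

$$
g+\beta\partial_sg\le\mathcal Tg\qquad\text{wherever }s\ge s_0\text{ and }g>0.\tag{19}
$$

*Step 3: the boundary value.* Fix a compact set of pairs with $\mathbf v\ne\mathbf v_1$ that has positive $F\otimes F$ measure. By (K2), their collision products have energies in a compact subset of $(0,\infty)$ and a direction density bounded below. We may take $r_0=e^{s_0}$ above these energies. Then, for some $\vartheta>0$ and almost every $\mathbf v$ with $\mu\le-\mu_0/2$, Eq. (9) gives

$$
u(s_0,\mathbf v)=\beta^{-1}\int_0^{r_0}(r/r_0)^{1/\beta}\,r^3Q^+(F,F)\,dr\ge2\vartheta\ge\vartheta g(s_0,\mathbf v).
$$

*Step 4: comparison.* Let $w=\vartheta g-u$, and suppose its essential supremum $d$ on $s\ge s_0$ is positive. Since $g\le2e^{-\eta s}$, there is $s_1$ such that $w\le d/2$ for $s>s_1$.

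Apply Step 1 to $h=\vartheta g-d$. With (9) and (19), this gives

$$
w+\beta\partial_sw\le(1-9e^{-s_1/4})\,d\qquad\text{where }s\le s_1\text{ and }g>0.
$$

On each ray, the set where $g>0$ is an interval starting at $s_0$, and $w(s_0)\le0$. Integration gives $w\le(1-9e^{-s_1/4})d$ on that interval up to $s_1$. Where $g\le0$ we have $w\le0$. This contradicts the definition of $d$. Hence $u\ge\vartheta g$, and letting $\eta\to0$ proves (18). ∎

Now let $k\ge1$ and $\epsilon(k+1)\ge1$. Then

$$
\Big(\frac1{\epsilon|\mu|}-2\Big)_+\le k-1+\frac{1-|\mu|}{\epsilon|\mu|},
$$

and Lemma 1 yields

$$
m_k=\iint e^{(k-1)s}u\,ds\,d\mathbf v\ge2\pi\vartheta\int_{-1}^{-\mu_0}d\mu\int_{s_0}^\infty e^{-s(1-|\mu|)/(\epsilon|\mu|)}\,ds=\infty.
$$

For $k=1$ this contradicts (7) whenever $\epsilon\ge1/2$. Parts (i) and (ii) are proved.

### C. Heat flux near the threshold

We first show that every Fourier state is concentrated around its median energy $r_{\rm med}$.

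Use $\varphi=(\ln r+R)_+$ in (12), and note that $\varphi(r')\ge\varphi(\max(r,r_1))-\ln(E/r')$. In terms of the functions $z$ and $\mathbf j$ of Section IV A, this gives

$$
\int_{-R}^\infty\big[z(1-z)+|\mathbf j|^2-\epsilon j_x\big]ds\le1+\epsilon\le\tfrac32.
$$

Let $z_*=\min(z,1-z)$. Zero total flux implies $|\mathbf j|\le z_*$. The integrand is therefore at least $z_*/2$ when $z_*\le1/4$, and at least $z_*/2-1/16\ge z_*/4$ otherwise. Letting $R\to\infty$,

$$
\int|\ln(r/r_{\rm med})|\,F=\int z_*\,ds\le6.\tag{20}
$$

Take any sequence of Fourier states with $\epsilon\uparrow1/2$, and rescale the momenta so that each median equals one. Equation (10) is invariant under this rescaling. By (20), every subsequence has a weak limit point. That limit is a probability measure with zero flux and solves (10) at $\epsilon=1/2$. It has a density, as in Section IV A.

The limit must have infinite energy, since otherwise a rescaling of it would contradict (i). By Fatou's lemma, the rescaled energies $3/r_{\rm med}$ tend to infinity. In the original normalization, (20) then shows that $r\to0$ in probability. Since $m_1=3$, it follows that $m_{1/2}\to0$.

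Next use $\psi=r\ln r$ in (10), which is allowed by (ii):

$$
\int r\ln r\,F+\epsilon\int r\mu F=\int r\ln r\;Q^+(F,F).
$$

By (3), $\langle r'\ln r'\rangle\le\frac12E\ln E-\frac14E$. The inequality $\ln(1+t)\le\sqrt t$ gives $E\ln E\le r\ln r+r_1\ln r_1+2\sqrt{rr_1}$. Therefore $\epsilon\int r\mu F\le-\frac32+m_{1/2}^2$, and

$$
\frac1{2\epsilon}\Big(1-\frac23\,m_{1/2}^2\Big)\le-\frac{J_q}{\mathcal E}\le1.\tag{21}
$$

The left side tends to one along our arbitrary sequence. Since $\sigma\lambda=-3J_q/(\epsilon\mathcal E)$, part (iii) follows.

### D. Local equilibrium at small gradient

Let $X$ be the space with norm $\|h\|=\int(1+r^2)|h|$. By (3), $Q^+$ is a bounded bilinear map on $X$. Also $\|R_\epsilon\|\le(1-\epsilon)^{-1}$, and $R_\epsilon\to1$ strongly as $\epsilon\to0$.

**Lemma 2.** *If $F_n$ are Fourier states with $\epsilon_n\to0$, then $\|F_n-M\|\to0$.*

*Proof.* By (17), $m_3(F_n)$ is bounded for large $n$, so $F_n\{r>1\}$ is bounded below. With (20) and $r_{\rm med}\le6$, this makes the sequence tight. Along any weakly convergent subsequence, the limit $F_*$ satisfies (7) and $F_*=Q^+(F_*,F_*)$.

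*Step 1: the convergence is strong.* Write

$$
Q^+(F_n,F_n)=\int\Gamma_{\epsilon_n}\,dF_n^{\otimes3},\qquad\Gamma_\epsilon=Q^+\big(R_\epsilon Q^+(\delta_{\mathbf p},\delta_{\mathbf p_1}),\delta_{\mathbf p_2}\big).
$$

For each $\tau$ in (10), the corresponding part of $\Gamma_\epsilon$ is the image of a density under the map $(\omega,\mathbf v'')\mapsto r''\mathbf v''$, where $r''\mathbf v''$ is the momentum after the second collision. At $\epsilon=0$, Eq. (4) gives

$$
r''=\frac{p'\cdot p_2}{\xi\cdot(p'+p_2)},\qquad\xi=(1,\mathbf v'').
$$

Suppose $\mathbf v\neq\mathbf v_1$. If $r''$ is independent of $\omega$, then (K1) makes $p_2-r''\xi$ a multiple of $p+p_1$. This can happen for at most two directions $\mathbf v''$. By analyticity in $\omega$, the map has rank three almost everywhere.

We now use a standard consequence of the implicit function theorem [18]. Suppose maps converge locally in $C^1$, on an open set of full measure, to a map that is a submersion almost everywhere. Then their images of $L^1$-convergent densities converge in total variation to an absolutely continuous measure.

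It follows that $\Gamma$ is jointly continuous in total variation at every point $(0,\mathbf p,\mathbf p_1,\mathbf p_2)$, and that $\Gamma_0$ takes values in $L^1$. The case $\mathbf v=\mathbf v_1$ is covered because the mass of $\Gamma$ is $O(1-\mathbf v\cdot\mathbf v_1)$. Tightness now gives $Q^+(F_n,F_n)\to F_*$ in $L^1$. Hence $F_n\to F_*$ in $L^1$, and also in $X$ by the bound on $m_3$.

*Step 2: $F_*$ has finite entropy.* For $\varphi=\min(r^{-1/2},R)$, Eq. (3) applied to $r^{-1/2}$ gives $\langle\varphi(r')\rangle\le2\min(\varphi(r),\varphi(r_1))$. Thus, for any $t>0$,

$$
\int\varphi F_*\le4F_*\{r\le t\}\int\varphi F_*+4t^{-1/2}.
$$

Choosing $t$ small and letting $R\to\infty$ shows that $m_{-1/2}(F_*)<\infty$.

Combining (K1) with $F_*=Q^+(F_*,F_*)$ gives two further bounds. For spacelike $\Delta$, the law of $\Delta\cdot p$ under $F_*$ has density at most $m_{-1/2}^2/\sqrt{-\Delta^2}$. For null $\xi$ with $\xi^0=1$, the inequality $\xi\cdot W\ge\frac12\min(r,r_1)(1-\mathbf v\cdot\mathbf v_1)$ gives $\int(\xi\cdot q)^{-1/2}F_*(d\mathbf q)\le8m_{-1/2}$.

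Insert both in the first line of (5), where $-\Delta^2=2p\cdot q$. We obtain $F_*\le Cr^{-3/2}$. With the moment bounds, this makes $F_*|\ln F_*|$ integrable.

*Step 3: $F_*=M$.* Under the collision law (2), all four momenta are distributed as $F_*$. The ratio $F_*(\mathbf p')F_*(\mathbf p_1')/[F_*(\mathbf p)F_*(\mathbf p_1)]$ has mean at most one, and its logarithm has mean zero. It therefore equals one almost surely, so $F_*(\mathbf p)F_*(\mathbf p_1)$ depends only on $W$.

To conclude without assuming positivity, we adapt an argument of Lukacs [19]. For future timelike $b$, let $Z(b)=\int e^{-b\cdot p}F_*\,d^3p/r$, which satisfies $\Box Z=0$. For null $\xi$, (K1) gives $\langle(\xi\cdot p')^2\rangle=(\xi\cdot W)^2/3$. Hence

$$
Z\,\partial_\xi^2Z=2(\partial_\xi Z)^2,\qquad\text{that is,}\qquad\partial_\xi^2(1/Z)=0.\tag{22}
$$

The Hessian of $1/Z$ is thus proportional to the metric, and symmetry of third derivatives makes the factor constant. The factor is nonzero, since $Z$ is strictly convex in every direction. So $1/Z=c_1(b+b_0)^2+c_2$, and $\Box Z=0$ forces $c_2=0$. Since $\int e^{-b\cdot p}d^3p/r=4\pi/b^2$, we find $F_*\propto e^{-b_0\cdot p}$. Conditions (7) give $F_*=M$. ∎

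The same argument identifies the measurable collision invariants $\psi$ of polynomial growth. Let $Z_\psi$ be the transform of $\psi$. The linearized form of (22) gives $Z_\psi=(c_1b^2+b_0\cdot b+c_2)/(b^2)^2$, and the wave equation again forces $c_2=0$. Hence $\psi$ is a linear combination of $1$, $r$ and $\mathbf p$.

### E. Heat transport coefficient

Let $K=2Q^+(M,\cdot)$. The linearized collision operator is

$$
Lh=h-Kh+M\int(1-\mathbf v\cdot\mathbf v_1)h(\mathbf p_1)\,d^3p_1.
$$

Define two closed subspaces of $X$:

$$
X_0=\Big\{h:\int(1,r,\mathbf v)\,h=0\Big\},\qquad Y=\Big\{h:\int(1,r,\mathbf p)\,h=0\Big\}.
$$

On $X_0$ we have $L=1-K$.

**Lemma 3.** *The map $L:X_0\to Y$ is an isomorphism. For all sufficiently small $\epsilon$,*

$$
\|h\|\le C\,\|h-R_\epsilon Kh\|\qquad(h\in X_0),\tag{23}
$$

*with $C$ independent of $\epsilon$.*

*Proof.* In the spirit of [20], split $K=K_1+K_2$, where $K_1h=K(1_{r\le R}h)$. By (3),

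$$
\|K\delta_{\mathbf q}\|\le2+\tfrac23\big(|\mathbf q|^2+6|\mathbf q|+12\big),
$$

so $\|K_2\|\le3/4$ when $R$ is large.

For $|\mathbf q|\le R$, Eq. (5) bounds $K\delta_{\mathbf q}(\mathbf p)$ by $C(1+r)e^{-r}/(r|\mathbf p-\mathbf q|)$. This family is uniformly integrable with the weight $1+r^2$. The kernel is also continuous in $(|\mathbf q|,\mathbf v_q)\in[0,R]\times S^2$ away from $\mathbf q=\mathbf p$. By Vitali's theorem these kernels form a compact subset of $X$, so $K_1$ is compact. Thus $L$ is Fredholm of index zero.

If a function $\psi$ with $|\psi|\le C(1+r^2)$ annihilates the range of $L$, then

$$
0=\int\psi\,L(M\psi)=\frac14\iint(1-\mathbf v\cdot\mathbf v_1)MM_1\big\langle(\psi+\psi_1-\psi'-\psi_1')^2\big\rangle.
$$

So $\psi$ is a collision invariant. The range is therefore $Y$, and the kernel is spanned by $M$, $rM$ and $\mathbf pM$. This kernel is complementary to $X_0$, which proves the first claim.

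If (23) fails, there are unit vectors $h_n\in X_0$ and $\epsilon_n\to0$ with $h_n-R_{\epsilon_n}Kh_n\to0$. Along a subsequence, $K_1h_n\to g$. Put $h=(1-K_2)^{-1}g$. Then $(1-R_{\epsilon_n}K_2)(h_n-h)\to0$, so $h_n\to h$. The limit is a unit vector of $X_0$ with $Lh=0$, which is impossible. ∎

**The expansion.** Set $F^{(0)}=M$, and define $F^{(j)}\in X_0$ for $j\ge1$ by

$$
LF^{(j)}=DF^{(j-1)}+\sum_{i=1}^{j-1}Q^+(F^{(i)},F^{(j-i)}).\tag{24}
$$

To see that this is possible, call $h$ *regular* if its orbit under dilations of $\mathbf p$ is a $C^\infty$ curve in $X$. The function $M$ is regular. Both $D$ and $Q^+$ preserve regularity, since they commute with mass-preserving dilations.

The inverse $L^{-1}:Y\to X_0$ also preserves regularity. Indeed, $X_0$ and $Y$ are dilation invariant, and conjugating $L$ by a dilation gives the linearization about the dilated $M$. That operator, and hence its inverse, depends smoothly on the dilation in operator norm.

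Finally, the right side of (24) lies in $Y$. This follows from $\int Dh=\int\mu h$, from $\int(r,\mathbf p)Dh=0$, and from $Q^+(X_0,X_0)\subset Y$.

Let $G=\sum_{j\le N}\epsilon^jF^{(j)}$. By (24), $G-R_\epsilon Q^+(G,G)=O(\epsilon^{N+1})$ in $X$. For any Fourier state $F$, the difference $h=F-G$ lies in $X_0$ and satisfies

$$
h-R_\epsilon Kh=R_\epsilon Q^+(F+G-2M,\,h)+O(\epsilon^{N+1}).
$$

By Lemma 2, $\|F+G-2M\|\to0$ as $\epsilon\to0$, uniformly over Fourier states. Estimate (23) then gives

$$
\Big\|F-\sum_{j=0}^N\epsilon^jF^{(j)}\Big\|\le C_N\,\epsilon^{N+1}.\tag{25}
$$

Taking for $G$ a second Fourier state removes the error term and proves uniqueness.

Under $p_x\to-p_x$, the function $F^{(j)}$ has parity $(-1)^j$, so only odd $j$ contribute to the flux (13). The first equation in (24) is $LF^{(1)}=\mu(4-r)M$, which is the CE integral equation for heat conduction at constant pressure [15]. Thus $\sigma\lambda_{\rm CE}=-\int r\mu F^{(1)}$, and (14) follows from (25). Part (iv) is proved.

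**Attainable fluxes.** Put $\Theta(F)=-\frac13\int r\mu F$, which equals $-J_q/\mathcal E$ for a Fourier state. Given $\theta\in(0,1)$, parts (iii) and (iv) provide $0<\epsilon_1<\epsilon_2<1/2$ such that $\Theta<\theta$ for all states at $\epsilon_1$ and $\Theta>\theta$ for all states at $\epsilon_2$.

Choose $\mathcal C$ as in Section IV A for $\epsilon_2$. On $\mathcal C\times[\epsilon_1,\epsilon_2]$ consider the continuous map

$$
(F,\epsilon)\mapsto\big(\Phi_\epsilon F,\ \epsilon+\theta-\Theta(F)\big),
$$

with the second entry truncated to $[\epsilon_1,\epsilon_2]$. It has a fixed point, whose first entry is a Fourier state. The choice of $\epsilon_1$ and $\epsilon_2$ excludes both endpoints, so $\Theta(F)=\theta$. This proves (v) and completes the proof of the theorem.

## V. Concluding remarks

For ultrarelativistic hard spheres, the behavior observed in [1] is realized by exact solutions of the nonlinear Boltzmann equation. In these solutions the temperature profile is exactly linear at every admissible gradient. Fourier's law holds with a relative error of second order in the Knudsen number, over an unlimited range of temperatures.

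The same solutions show how the linear law is reconciled with the speed of light. The reduced flux $|J_q|/c\mathcal E$ starts as approximately $0.85\,\epsilon$, using the numerical value of $\lambda_{\rm CE}$ from [3]. It tends to one as the gradient approaches

$$
|\nabla T|=\frac{T}{2\ell},
$$

and no Fourier state exists at or beyond this value. The limit is set by energetic particles arriving from hotter regions. They produce the power-law tail (18) at every nonzero gradient, and at $\epsilon=1/2$ that tail would carry infinite energy.

Our results concern the massless Boltzmann equation and solutions of the form (6). They do not cover finite rest mass or the kinetic layers next to thermal walls. At intermediate $\epsilon$ we have proved existence and the moment threshold, while uniqueness and the sign and monotonicity of $\lambda$ remain open. We have not studied dynamical stability.
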